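\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Dominoes and the Stability of Outer Billiards on Kites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \medskip}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\head#1{\medskip\noindent{\bf #1:\/}}

\begin{document}
\maketitle

\begin{abstract}
We show that, far from the kite, the outer billiards orbits on any
kite are the paths obtained by laying an explicit domino tiling over
its mirror image. This gives an integer valued first integral. We
deduce that for almost every kite almost every orbit is bounded, and
that the bounded non-periodic orbits fill a set of infinite area.
We also show that the lines on which Schwartz found unbounded orbits
are the only horizontal lines that carry such orbits for a positive
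measure set of kites.
\end{abstract}

\section{Introduction}

Outer billiards on an irrational kite has unbounded orbits [{\bf S0}].
The orbits found there lie on a discrete family of horizontal lines,
and the plaid model is a theory of those lines. In this paper we
treat all the other lines as well, and we prove that instability
is the exception.

\begin{theorem}[Stability]
Let $A$ be a typical parameter. For almost every $y$, every orbit in
$L_y$ is bounded. In particular, almost every outer billiards orbit
on the kite $K_A$ is bounded. The bounded orbits which are not
periodic fill a set of infinite area.
\end{theorem}

\head{Terminology}
For $A\in(0,1)$, the kite $K_A$ has vertices $(-1,0)$, $(0,\pm1)$ and
$(A,0)$. The outer billiards map reflects a point $z\notin K_A$
through the vertex $P$ such that $K_A$ lies to the right of the ray
from $z$ through $P$. Let $\psi$ be its second iterate. By an
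{\it orbit\/} we mean a $\psi$-orbit defined for all positive and
negative times. Passing to the second iterate affects neither
boundedness nor periodicity. The map $\psi$ preserves each set
$$L_y=\R\times(y+2\Z).$$
The orbits in $L_1$ are called {\it special}.

Put $\mu=(1-A)/(1+A)$. When $A$ is irrational, let $a_1,a_2,\ldots$
be the partial quotients of $\mu$, let $p_k/q_k$ be its convergents,
and let $S_k=a_1+\cdots+a_k$. We call $A$ {\it typical\/} if
$$\limsup_{k\to\infty} \ a_{k+1}/S_k=\infty.$$
The typical parameters form a residual set, and this set has full
measure (see \S4).

\head{Earlier Work}
The Moser-Neumann question [{\bf M}] asks whether outer billiards
orbits can be unbounded. They cannot be when the table is
sufficiently smooth and positively curved [{\bf D}], a quasi-rational
polygon [{\bf VS}], [{\bf Ko}], [{\bf GS}], or a trapezoid [{\bf G}].
They can be for the half-disk [{\bf DF}] and for generic centrally
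symmetric $C^1$ tables [{\bf So}].

For every irrational kite, Schwartz [{\bf S0}] proved that some
special orbits are unbounded and that every special orbit is either
periodic or unbounded. His plaid model [{\bf S3}] and
Quasi-Isomorphism Theorem [{\bf S4}] describe the special orbits of
even rational kites, up to a bounded error. The remaining orbits
have been analyzed for one irrational kite, the Penrose kite
$A=\sqrt5-2$. Using a computer-aided renormalization scheme,
Schwartz [{\bf S1}] showed that all its orbits are periodic or
unbounded, and that the unbounded ones fill a set of Hausdorff
dimension $1$. As far as we know, no other irrational kite was known
to have almost every orbit bounded, and no kite was known to have
a bounded non-periodic orbit.

\head{Two Further Results}
Our second theorem is a converse to the main result of [{\bf S0}].
It shows that the special lines could not have been chosen
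differently.

\begin{theorem}[Height]
Suppose that $y$ is not an odd integer. Then for almost every $A$,
every orbit in $L_y$ is bounded.
\end{theorem}

Our third theorem shows that the dichotomy found for the Penrose
kite can hold only at badly approximable parameters.

\begin{theorem}[Aperiodicity]
Suppose that $A$ is irrational and not badly approximable. Then the
bounded non-periodic orbits fill a set of positive area.
\end{theorem}

In \S7 we identify the dynamics on such orbits. Away from the kite,
it is a tower over the circle rotation by $\mu$.

\head{The Domino Theorem}
All three results come from an exact model which works for every
kite and every $y$. We construct a two-parameter family of domino
tilings $M$ of the plane, that is, perfect matchings of the square
grid. Let $\overline M$ be a mirror image of $M$. The Domino Theorem
says that, far from the kite, the orbits are the components of
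$M\cup\overline M$. These components are the contour lines of a
height function, so the height is a first integral of outer
billiards. Up to a bounded error, it is the difference between the
numbers of lattice points in two long thin parallelograms of equal
area.

\head{Main Idea}
At the scale of a large partial quotient, the height function is
close to a large multiple of a piecewise linear function. We show
that, for most $y$, this function has an infinite ridge and an
infinite valley running side by side. No contour line can cross both,
so the pair is a barrier for the dynamics. Between the two, there
must be contour lines which run forever, and these are the bounded
non-periodic orbits.

\head{Borrowed Ideas}
The strips in \S2 are the standard tool of the subject; see
[{\bf S2}]. Lifting orbits to a lattice is the idea behind
Schwartz's arithmetic graph [{\bf S0}]. Height functions of domino
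tilings go back to Thurston [{\bf T}], and the union of two tilings
is the double dimer model [{\bf Ke}]. Pete [{\bf P}] used a height
function to study corner percolation, whose kinship with the plaid
model and with Hooper's polygon exchanges [{\bf H}] is pointed out in
[{\bf S3}].

\head{Scope and Self-Containment}
We do not prove that almost every orbit is bounded when the
parameter is not typical, and we do not settle the Moser-Neumann
question for other polygons. The proofs use no computer calculations
and no earlier results about kites. The only substantial outside
input consists of the classical facts listed in \S6.

\head{Paper Overview}
\begin{itemize}
\item In \S2 we compute the first return map to a strip.
\item In \S3 we prove the Domino Theorem and estimate the height function.
\item In \S4 we deduce the three theorems above from the Barrier
Lemma and the Selection Lemma.
\item In \S5 we prove the Barrier Lemma.
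\item In \S6 we prove the Selection Lemma.
\item In \S7 we describe the bounded non-periodic orbits.
\end{itemize}

\section{The Return Map}

\subsection{The Four Strips}

Put $\rho=(1+A)/2$, so that $\rho(1+\mu)=1$ and $\rho(1-\mu)=A$.
We use the affine coordinates
$$u=\frac{x+1-y}{4},\qquad v=\frac{x+1+y}{4}.$$
The vertices of the kite become
$$P_0=(0,0),\quad P_1=(1/2,0),\quad P_2=(\rho/2,\rho/2),\quad P_3=(0,1/2),$$
and its sides lie on the lines $v=0$, $u+\mu v=1/2$, $\mu u+v=1/2$
and $u=0$. The set $L_y$ is given by $u-v\equiv h$ mod $1$, where
$$h\in[0,1),\qquad h\equiv -y/2 \pmod 1.$$
Thus the special orbits have $h=1/2$. Define four strips, each with
a vector that spans it:
$$\begin{array}{ll}
\Sigma_1=\{-1/2\le u+\mu v<1/2\}, & V_1=(1,0),\\
\Sigma_2=\{-1/2\le \mu u+v<1/2\}, & V_2=(\rho,\rho),\\
\Sigma_3=\{0\le v<1\}, & V_3=(0,1),\\
\Sigma_4=\{0\le u<1\}, & V_4=(-1,1).
\end{array}$$
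Any point can be moved into $\Sigma_j$ by a unique integer multiple
of $V_j$. Let $\Phi:\Sigma_1\to\Sigma_1$ be the map which moves a
point in this way into $\Sigma_2$, $\Sigma_3$, $\Sigma_4$ and
$\Sigma_1$, in that order.

\begin{lemma}[Return]
Outside a sufficiently large disk, the following holds.
\begin{enumerate}
\item An orbit, followed in either direction, visits the two ends
of $\Sigma_1$ alternately. Consecutive visits are related by $\Phi$.
Between two visits, the distance to the origin changes by at most a
bounded factor.
\item If a $\Phi$-orbit stays outside the disk, and no point in its
construction lies on the boundary of a strip, then it is the set of
visits of an orbit to $\Sigma_1$.
\end{enumerate}
\end{lemma}

\startproof
If $z$ is reflected first in $P$ and then in $P'$, then
$\psi(z)=z+2(P'-P)$. The vertex $P$ changes when $z$ crosses the
extension of a side, and $P'$ changes when $2P-z$ does. Far from the
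kite this gives eight sectors. We list them counterclockwise,
starting with the one containing the upper end of $\Sigma_1$.
$$\begin{array}{c|c|c|c}
P,P' & \psi(z)-z & \text{exit line} & \text{strip entered}\\ \hline
P_2,P_0 & -V_2 & \mu u+v=1/2 & \Sigma_2\\
P_3,P_0 & -V_3 & v=1 & \Sigma_3\\
P_3,P_1 & -V_4 & u=0 & \Sigma_4\\
P_0,P_1 & V_1 & u+\mu v=-1/2 & \Sigma_1\\
P_0,P_2 & V_2 & \mu u+v=-1/2 & \Sigma_2\\
P_0,P_3 & V_3 & v=0 & \Sigma_3\\
P_1,P_3 & V_4 & u=1 & \Sigma_4\\
P_1,P_0 & -V_1 & u+\mu v=1/2 & \Sigma_1
\end{array}$$
In each sector the orbit moves along a straight line, and the
function defining the exit line changes by $\pm1$ at each step.
Hence the first point past the exit line lies in the listed strip.
Far from the kite, $\psi$ is undefined only on the exit lines.
Both statements follow.
\endproof

\subsection{Lattice Coordinates}

Fix $h\in[0,1)$ and a real number $w$, which we call the
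{\it phase}. The maps above preserve the set of points
\begin{equation}
\label{coset}
(u,v)=(w+h+m+\rho l,\ w+n+\rho l),\qquad l,m,n\in\Z.
\end{equation}
Put $\xi=(1+\mu)w+h+1/2$ and $\eta=(1+\mu)w+\mu h+1/2$. Define
$$\phi(k)=\lfloor \mu k+\xi\rfloor,\qquad
\chi(k)=\lfloor \mu k+\eta\rfloor,\qquad
g(l)=\lfloor \rho l+w+h\rfloor-\lfloor \rho l+w\rfloor.$$
The point (\ref{coset}) lies in $\Sigma_1$ exactly when
$l+m+\phi(n)=0$, and in $\Sigma_2$ exactly when $l+n+\chi(m)=0$.
So each pair $(n,m)$ determines one point
$z(n,m)=z_{h,w}(n,m)$ of $\Sigma_1$. The following facts are
immediate from (\ref{coset}).
\begin{itemize}
\item[(a)] Each point of $\Sigma_1$ equals $z_{h,w}(n,m)$ for exactly
one choice of $h\in[0,1)$, $w\in[0,\rho)$ and $(n,m)$ with
$n+m\in\{0,1\}$. In these coordinates $du\,dv=dh\,dw$.
\item[(b)] $z_{h,w+\rho}(n,m)=z_{h,w}(n,m)$ and
$z_{h,w+1}(n,m)=z_{h,w}(n+1,m+1)$.
\item[(c)] If $A$ is irrational, then $(n,m)\mapsto z(n,m)$ is injective.
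\end{itemize}

\begin{lemma}
\label{formula}
In these coordinates $\Phi$ is the bijection of $\Z^2$ given by
$$\Phi(n,m)=(m+\epsilon_1,\ n-\epsilon_2),$$
where
$$\epsilon_1=g(-n-\chi(m)),\qquad \epsilon_2=\phi(m+\epsilon_1)-\chi(m).$$
Both $\epsilon_1$ and $\epsilon_2$ lie in $\{0,1\}$.
\end{lemma}

\startproof
The move into $\Sigma_2$ replaces $l$ by $l'=-n-\chi(m)$. The move
into $\Sigma_3$ replaces $n$ by $-\lfloor\rho l'+w\rfloor$. The move
into $\Sigma_4$ replaces $m$ by $-\lfloor\rho l'+w+h\rfloor$ and
preserves the sum $m+n$. So it leaves the second index equal to
$n'=m+g(l')$. The last move gives
$$m'=-l'-\phi(n')=n+\chi(m)-\phi(n').$$
This is the stated formula. From $(n',m')$ we recover $l'$, then $m$,
then $n$, so the map is a bijection.

We have $\epsilon_1\in\{0,1\}$ because $0\le h<1$. Since
$\xi-\eta=(1-\mu)h$, the numbers whose floors are $\phi(m+\epsilon_1)$
and $\chi(m)$ differ by $\mu\epsilon_1+(1-\mu)h$. This lies in $[0,1)$.
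Hence $\epsilon_2\in\{0,1\}$.
\endproof

\section{The Domino Model}

\subsection{The Two Matchings}

We work in a new plane with coordinates $(s,t)$. Call the points of
$\Z\times(\Z+\frac12)$ {\it black\/} and the points of
$(\Z+\frac12)\times\Z$ {\it white}. Join two of them when they differ
by $(\pm\frac12,\pm\frac12)$. The result is a square grid turned
through $45$ degrees. Its faces are centered at the points of $\Z^2$
and $(\Z+\frac12)^2$. Reflection in the diagonal $s=t$, which we
denote by a bar, preserves the grid and exchanges the colors.

We say that the black vertex $\beta(n,m)=(n,m+\frac12)$
{\it carries\/} the point $z(n,m)$. By Lemma \ref{formula}, if
$\Phi(n,m)=(n',m')$, then
\begin{equation}
\label{edge}
\overline{\beta(n',m')}=\beta(n,m)+
\big(\tfrac12-\epsilon_2,\ \epsilon_1-\tfrac12\big).
\end{equation}
So these two vertices are adjacent. Since $\Phi$ is a bijection, the
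edges of this form make up a perfect matching $M=M(h,w)$. Orient $M$
from black to white, and orient its mirror image $\overline M$ from
white to black.

Every vertex has one incoming and one outgoing edge in
$M\cup\overline M$. Thus each component is a doubled edge, an embedded
loop, or an embedded bi-infinite arc. We call all these components
{\it paths}. Because of the balance at each vertex, there is an
integer function $H$ on the faces which increases by $1$ whenever we
cross an oriented edge from its left to its right. A doubled edge
contributes $0$. The reflection preserves the set of oriented edges
and exchanges left with right, so $H(f)+H(\overline f)$ is independent
of the face $f$. We may therefore normalize $H$ to vanish on all the
faces centered on the diagonal.

Write $H(n,m)$ for the value on the face centered at
$(n+\frac12,m+\frac12)$. Let $F$ and $G$ be functions on $\Z$ such that
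$$F(k)-F(k-1)=g(-k),\qquad G(k)-G(k-1)=\phi(k)-\chi(k).$$

\begin{theorem}[Domino]
The following holds for all $A$, $h$ and $w$.
\begin{enumerate}
\item The consecutive black vertices of a path carry the consecutive
points of a $\Phi^2$-orbit.
\item The minimum of $H$ over the four faces at a vertex is the same
for all the vertices of a path. We call it the {\rm level} of the path.
\item $H(n,m)=Q(n,m)-Q(m,n)$, where $Q(n,m)=F(n+\chi(m))+G(m)$.
\end{enumerate}
\end{theorem}

\startproof
The matching $M$ leads from $\beta(n,m)$ to
$\overline{\beta(\Phi(n,m))}$, and $\overline M$ leads from there to
$\beta(\Phi^2(n,m))$. This is Statement 1.

At each vertex, the only edges across which $H$ can change belong to
the path through that vertex. So $H$ is constant on the faces touching
a doubled edge. For any other path, $H$ has one value $\lambda$ on the
faces touching it from the left, and the value $\lambda+1$ on those
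touching it from the right. This is Statement 2.

Both sides in Statement 3 vanish when $n=m$, so it suffices to compare
their increments in $n$. Travel between the faces centered at
$(n\mp\frac12,m+\frac12)$, passing just above $\beta(n,m)$. By
(\ref{edge}), we cross the outgoing edge when $g(-n-\chi(m))=1$, and
this crossing counts $+1$. Let $\epsilon_1^-,\epsilon_2^-$ be the
numbers associated to $\Phi^{-1}(n,m)$. By the mirror image of
(\ref{edge}), we cross the incoming edge when $\epsilon_2^-=1$, and
this crossing counts $-1$. Hence
$$H(n,m)-H(n-1,m)=g(-n-\chi(m))-\epsilon_2^-.$$
The first term on the right is $Q(n,m)-Q(n-1,m)$. It remains to prove
\begin{equation}
\label{toprove}
\epsilon_2^-=F(m+\chi(n))-F(m+\chi(n-1))+\phi(n)-\chi(n),
\end{equation}
since the right side of (\ref{toprove}) is $Q(m,n)-Q(m,n-1)$.
The proof of Lemma \ref{formula} gives
$$\epsilon_1^-=g(-m-\phi(n)),\qquad
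\epsilon_2^-=\phi(n)-\chi(n-\epsilon_1^-).$$
If $\chi(n)=\chi(n-1)$, both sides of (\ref{toprove}) equal
$\phi(n)-\chi(n)$. Otherwise $\chi(n)=\chi(n-1)+1$. As in
Lemma \ref{formula} we have $\chi(n)\le\phi(n)\le\chi(n-1)+1$, so
$\phi(n)=\chi(n)$. Now both sides equal $\epsilon_1^-$.
\endproof

By (b), replacing $w$ by $w+\rho$ does not change $M$, and replacing
$w$ by $w+1$ translates $M$ by $(-1,-1)$. Neither operation changes
levels. So, by (a), every point of $\Sigma_1$ has a well defined level.
Assign to any point far from the kite the level of its next visit to
the upper end of $\Sigma_1$. By the Return Lemma, this function is
$\psi$-invariant outside a disk. It is the first integral mentioned
in the introduction.

\subsection{Counting Lattice Points}

From now on we use the coordinates
$$B=(s+t)/2,\qquad R=(s-t)/2.$$
Black vertices with $R$ large and positive carry points at the upper
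end of $\Sigma_1$, at a distance comparable to $R$ from the origin.

For an interval $I$ and a half-open interval $J$ with $|J|<2$, put
$$N_J(I)=\#\{(k,i)\in\Z^2:\ k\in I,\ i-\mu k\in J\},\qquad
E_J(I)=N_J(I)-|I||J|.$$
The two intervals that matter are
$$J_1=(\eta,\xi],\qquad J_2=\big((1+\mu)w,\ (1+\mu)(w+h)\big].$$
Their lengths are $(1-\mu)h$ and $(1+\mu)h$, and their centers differ
by $1/2$. For $R\ge0$ define
$${\cal H}(B,R)=E_{J_2}([B-AR,B+AR])-E_{J_1}([B-R,B+R]).$$
The two area terms both equal $2R(1-\mu)h$, so they cancel.

\begin{lemma}[Counting]
There is an absolute constant $C_0$ such that, at each point with
$R\ge1$, the function $\cal H$ is within $C_0$ of the value of $H$ on
any closed face containing the point. It is also within $C_0$ of the
level of any path through the point.
\end{lemma}

\startproof
Both $H$ and $\cal H$ change by a bounded amount over a bounded
distance. So it suffices to treat the point $(n+\frac12,m+\frac12)$
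with $n\ge m$. We may assume $0\le w<\rho$. By definition,
$G(n)-G(m)=N_{J_1}([B-R,B+R])$.

Let $j_1=m+\chi(n)$ and $j_2=n+\chi(m)$. Then $F(j_2)-F(j_1)$ counts
the integer pairs $(j,j')$ with
$$j_1<j\le j_2,\qquad w<j'+\rho j\le w+h.$$
Make the unimodular substitution $(k,i)=(-j',j+j')$. The second
condition becomes $i-\mu k\in J_2$, and it implies $k=\rho j+O(1)$.
Moreover $\rho j_1=B-AR+O(1)$ and $\rho j_2=B+AR+O(1)$. Each value of
$k$ contributes at most two pairs, so
$$F(j_2)-F(j_1)=N_{J_2}([B-AR,B+AR])+O(1).$$
Now apply Statement 3 of the Domino Theorem.
\endproof

\section{The Proof in Broad Strokes}

From now on $A$ is irrational. We write $\|\cdot\|$ for the distance
to the nearest integer.

\subsection{Two Lemmas}

Say that $h$ is {\it $\delta$-good at $k$} if
$$\|(q_k-p_k)h\|\ge2\delta,\qquad \|(q_k+p_k)h\|\ge2\delta,\qquad
\|2q_kh\|\ge2\delta.$$
The special value $h=1/2$ is never good. Put $R_k=1/|q_k\mu-p_k|$ and
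note that $R_k\to\infty$. Call a path {\it transverse\/} if
$B\to+\infty$ along one of its ends and $B\to-\infty$ along the other.

\begin{lemma}[Barrier]
Given $A$ and $\delta>0$, there are constants $c>0$ and $C>1$ with the
following property. Suppose that $h$ is $\delta$-good at $k$. Suppose
also that either $a_{k+1}\ge CS_k$, or else $a_{k+1}\ge C$ and
$h\le1/q_k$. Then for every phase $w$:
\begin{enumerate}
\item No path meets both $\{R\le R_k\}$ and $\{R\ge CR_k\}$.
\item The band $\{R_k\le R\le CR_k\}$ contains at least $ca_{k+1}$
transverse paths.
\end{enumerate}
\end{lemma}

\begin{lemma}[Selection]
Suppose that $2h\notin\Z$. For almost every $\mu$ there are $\delta>0$
and an infinite sequence of indices $k$, at which $h$ is $\delta$-good,
along which $a_{k+1}/S_k\to\infty$.
\end{lemma}

The map $A\mapsto\mu$ preserves null sets. So the Selection Lemma,
applied to any one $h$, shows that almost every $A$ is typical.

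\subsection{From Paths to Orbits}

\begin{lemma}
\label{bounded}
Fix $A$, $h$ and $\delta$. If the hypotheses of the Barrier Lemma hold
for infinitely many $k$, then every orbit in the corresponding set
$L_y$ is bounded.
\end{lemma}

\startproof
Let $O$ be an unbounded orbit, and let $k$ be one of these indices,
taken large. By the Return Lemma, $O$ contains a point carried by a
black vertex with $R\ge CR_k$. The path through this vertex stays in
$\{R>R_k\}$. By the Return Lemma again, the path tracks all of $O$.
So $O$ avoids a disk about the origin whose radius is comparable to
$R_k$. Letting $k\to\infty$ gives a contradiction.
\endproof

\begin{lemma}
\label{area}
Fix $A$ and $\delta$, and let $k$ be large. If the hypotheses of the
Barrier Lemma hold for all $h$ in a measurable set $Y$, then the
bounded non-periodic orbits fill a set of $(u,v)$-area at least
$\rho\,c\,a_{k+1}|Y|$.
\end{lemma}

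\startproof
Fix $h\in Y$. For all but countably many $w$, no point of
(\ref{coset}) lies on the boundary of a strip. For such $w$, each
transverse path in the band tracks an orbit, by the Return Lemma.
This orbit is bounded, and it is not periodic, by (c).

The sum $n+m$ changes by at most $2$ from one black vertex of a path to
the next. So each transverse path has a black vertex with
$n+m\in\{0,1\}$. Distinct paths give distinct vertices. Now integrate
over $h\in Y$ and $w\in[0,\rho)$, using (a).
\endproof

\subsection{Proofs of the Main Results}

\noindent{\bf Proof of the Stability Theorem:\/}
Choose a sequence of indices along which $a_{k+1}/S_k\to\infty$, and
fix $\delta\in(0,1/12)$. The set $Y_k$ of those $h\in[0,1)$ which are
$\delta$-good at $k$ has measure at least $1-12\delta$. Hence so does
the set of $h$ which lie in $Y_k$ for infinitely many $k$ in the
sequence. Lemma \ref{bounded} applies to each such $h$. Letting
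$\delta\to0$ proves the first assertion, and Fubini's theorem gives the
second. For the third, apply Lemma \ref{area} to $Y_k$ and note that
$a_{k+1}\to\infty$.
\endproof

\noindent{\bf Proof of the Height Theorem:\/}
Here $h\ne1/2$. If $h=0$ then $\epsilon_1=\epsilon_2=0$ everywhere, so
$\Phi^2$ is the identity. In this case any orbit with a point far from
the kite is periodic. If $h\neq0$, combine the Selection Lemma with
Lemma \ref{bounded}.
\endproof

\noindent{\bf Proof of the Aperiodicity Theorem:\/}
The map $A\mapsto\mu$ is a fractional linear map with integer
coefficients, so $\mu$ is not badly approximable either. Thus the
$a_k$ are unbounded. Put
$$\delta=\frac{1-\mu}{32},\qquad Y=\Big[\frac1{8q_k},\frac1{4q_k}\Big].$$
For large $k$ and $h\in Y$, the three numbers $(q_k\pm p_k)h$ and
$2q_kh$ all lie in $[2\delta,1/2]$. Choose a large $k$ with
$a_{k+1}\ge C$ and apply Lemma \ref{area}.
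\endproof

\section{Proof of the Barrier Lemma}

Write $p/q=p_k/q_k$ and
$$\theta=q\mu-p,\qquad \Omega=\frac{1}{q|\theta|}.$$
Since $|\theta|<1/q_{k+1}$, we have $\Omega>a_{k+1}$. Let $\Delta=S_k$
in the first case of the Barrier Lemma, and let $\Delta=1$ in the
second. In both cases $\Omega\ge C\Delta$, where $C$ is the large
constant which we must choose.

\subsection{Averaging}

For $J\in\{J_1,J_2\}$ define the $1$-periodic function
$$f_J(\tau)=\#\big(\Z\cap(qJ+\tau)\big)-q|J|.$$

\begin{lemma}[Averaging]
For every interval $I$ we have, with an absolute implied constant,
$$E_J(I)=\frac1q\int_I f_J(\theta t)\,dt+O\big(\Delta+|\theta||I|\big).$$
\end{lemma}

\startproof
Call a half-open interval of length $q$ a {\it block}. Suppose first
that $I$ is a block. The map $(n,i)\mapsto j=qi-pn$ is a bijection from
$(I\cap\Z)\times\Z$ to $\Z$, and $i-\mu n\in J$ if and only if
$j\in qJ+\theta n$. As $t$ runs over $I$, each endpoint of
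$qJ+\theta t$ moves by $q|\theta|<1$, so it meets at most one integer.
Hence for every $t\in I$,
\begin{equation}
\label{block}
|E_J(I)-f_J(\theta t)|\le2.
\end{equation}
The difference is $0$ if neither endpoint meets an integer. In any
case $|E_J(I)|\le3$. This last bound, a form of the Denjoy-Koksma
inequality, holds with any convergent in place of $p/q$.

Suppose next that $|I|\le q$. The greedy algorithm cuts $I$ into
$O(S_k)$ intervals whose lengths are among $q_{k-1},\ldots,q_0$, and
one more of length less than $1$. Hence $E_J(I)=O(S_k)$. If $h\le1/q$
then $q|J|\le2$, and enclosing $I$ in a block shows that
$E_J(I)=O(1)$. So $E_J(I)=O(\Delta)$ in both cases.

Now cut an arbitrary $I$ into blocks and one remainder. The remainder
contributes $O(\Delta)$ to the error, since $|f_J|\le1$. The endpoints
of $qJ+\theta t$ meet integers only $O(1+|\theta||I|)$ times. Each block
where this happens contributes at most $2$, by (\ref{block}). The other
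blocks contribute nothing.
\endproof

Write $f_i=f_{J_i}$, and introduce the slow coordinates $b=\theta B$
and $r=|\theta|R=R/R_k$. The Averaging Lemma gives
\begin{equation}
\label{slow}
{\cal H}=\Omega\,W(b,r)+O(\Delta+r),\qquad
W(b,r)=\int_{b-Ar}^{b+Ar}f_2-\int_{b-r}^{b+r}f_1.
\end{equation}

Let $s_i$ be the fractional part of $q|J_i|$. We have
$$q|J_1|=(q-p)h-\theta h,\qquad q|J_2|=(q+p)h+\theta h.$$
Take $C\ge1/\delta$, so that $|\theta|\le\delta$. Since $h$ is
$\delta$-good,
\begin{equation}
\label{generic}
\|s_1\|\ge\delta,\qquad \|s_2\|\ge\delta,\qquad \|s_1+s_2\|\ge\delta.
\end{equation}
The function $f_i$ equals $1-s_i$ on an arc $\alpha_i\subset\R/\Z$ of
length $s_i$, and equals $-s_i$ elsewhere. Ignoring endpoints, it is
even about the value of $\tau$ for which $qJ_i+\tau$ is centered at
$0$. The centers of $qJ_1$ and $qJ_2$ differ by $q/2$. Therefore the
centers of $\alpha_1$ and $\alpha_2$ agree mod $1/2$.

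\subsection{A Ridge and a Valley}

By a {\it staircase\/} we mean the graph of a periodic step function
$r(b)$, together with the vertical segments at its jumps.

\begin{lemma}[Ridge]
There is a constant $C_1$, depending only on $A$ and $\delta$, such
that the band $1<r<C_1$ contains staircases $\gamma_+$ and $\gamma_-$
with $\pm W\ge A\delta^2/4$ on $\gamma_\pm$.
\end{lemma}

\startproof
Translate $b$ so that $\alpha_2$ is centered at $0$. The complement of
$\alpha_1$ is then centered at some $e\in\{0,1/2\}$. Put
$$\omega_1(\tau)=-f_1(\tau+e),\quad \omega_2(\tau)=f_2(\tau),\quad
d_1=\frac{1-s_1}2,\quad d_2=\frac{s_2}2.$$
On $[-1/2,1/2]$, the function $\omega_i$ equals $1-2d_i\ge\delta$ for
$|\tau|<d_i$, and equals $-2d_i\le-\delta$ for $|\tau|>d_i$.
Let $d=(d_1+d_2)/2$. By (\ref{generic}),
\begin{equation}
\label{gap}
|d-d_i|\ge\delta/4,\qquad d_i\le 1/2-\delta/2.
\end{equation}

Since $A$ is irrational, the numbers $j/A$ with $j=2,3,\ldots$ are dense
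mod $1$. So we can find $r_*=j/A$, bounded in terms of $A$ and $\delta$,
and a number $\kappa$ such that
$$r_*+\kappa\equiv e\pmod 1,\qquad \delta/8\le|\kappa|\le\delta/4.$$
We can also prescribe the sign of $\kappa$. The functions $f_i$ have
mean zero, so we may remove whole periods from the intervals in
(\ref{slow}). With oriented integrals, this gives
\begin{equation}
\label{twoterms}
W(b,r_*+t)=\int_{b-At}^{b+At}\omega_2+
\int_{b-(t-\kappa)}^{b+(t-\kappa)}\omega_1.
\end{equation}
We use only values of $t$ between $0$ and $\kappa$. Both intervals then
lie within $\delta/4$ of $b$. The first integral vanishes at $t=0$, and
the second vanishes at $t=\kappa$. We describe one period,
$|b|\le1/2$, of a staircase.

\medskip\noindent{\bf Case 1:\/} Suppose $d_1<d_2$. Take $t=\kappa$
for $|b|\le d$ and $t=0$ for $|b|\ge d$, with vertical segments at
$|b|=d$. By (\ref{gap}), $\omega_2\ge\delta$ on its interval of
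integration when $|b|\le d$. Likewise $\omega_1\le-\delta$ on its
interval when $|b|\ge d$. So at every point of the staircase,
$$\frac{W}{\kappa}\ \ge\ 2A\delta\,\frac t\kappa+
2\delta\Big(1-\frac t\kappa\Big)\ \ge\ 2A\delta.$$

\noindent{\bf Case 2:\/} Suppose $d_1>d_2$. Take $t=0$ for $|b|\le d$
and $t=\kappa$ for $|b|\ge d$. Now $\omega_1\ge\delta$ on its interval
when $|b|\le d$, and $\omega_2\le-\delta$ on its interval when
$|b|\ge d$. The same calculation gives $W/\kappa\le-2A\delta$.

\medskip
In each case $W$ has constant sign on the staircase and
$|W|\ge A\delta^2/4$. The two signs of $\kappa$ produce $\gamma_+$ and
$\gamma_-$.
\endproof

\subsection{The End of the Proof}

Regard $\gamma_\pm$ as curves in the $(B,R)$ plane, and put
$c_1=A\delta^2/16$. Choose $C\ge C_1$ so large that (\ref{slow}) gives
$\pm{\cal H}\ge2c_1\Omega$ on $\gamma_\pm$, and so that
$c_1\Omega\ge C_0+10$. This choice depends only on $A$ and $\delta$.
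By the Counting Lemma, the faces and the paths which meet $\gamma_+$
have values and levels greater than $c_1\Omega$. Those which meet
$\gamma_-$ have values and levels less than $-c_1\Omega$.

A path meeting both $\{R\le R_k\}$ and $\{R\ge CR_k\}$ would meet both
staircases. This is impossible, and Statement 1 follows.

For Statement 2, fix an integer $\lambda$ with
$|\lambda|\le c_1\Omega-1$. Choose a line $\{B=B_0\}$ which misses the
vertices of the grid and the vertical segments of the staircases. It
meets each staircase once. Let $\sigma$ be the segment between these
two points. As we travel along $\sigma$ from $\gamma_-$ to $\gamma_+$,
the function $H$ steps from $\lambda$ to $\lambda+1$ once more often
than it steps back. So the paths of level $\lambda$ cross $\sigma$ with
total signed multiplicity $\pm1$.

A path of level $\lambda$ which meets $\sigma$ is trapped between the
staircases. It therefore lies in the band, and it meets the line
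$\{B=B_0\}$ only in $\sigma$. If it is closed, its signed crossing
number is $0$. If it is infinite, then $B\to+\infty$ or $B\to-\infty$
along each end, because it visits no vertex twice. Its signed crossing
number is then $0$ unless it is transverse. Hence the band contains a
transverse path of level $\lambda$. There are at least
$c_1\Omega\ge c_1a_{k+1}$ choices of $\lambda$. This proves the Barrier
Lemma with $c=c_1$.

\section{Proof of the Selection Lemma}

Choose $\mu$ uniformly at random in $(0,1)$. We use the following
known facts.
\begin{enumerate}
\item For an integer $T\ge1$, the conditional probability that
$a_{k+1}\ge T$, given $a_1,\ldots,a_k$, is
$(q_k+q_{k-1})/(Tq_k+q_{k-1})\ge1/T$.
\item $S_N/(N\log N)\to1/\log2$ in probability [{\bf Kh}].
\item $q_N^{1/N}\to\exp(\pi^2/(12\log2))<4$ almost surely [{\bf L}].
\item For each integer $D\ge2$, almost surely the pairs $(p_k,q_k)$
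mod $D$ are equidistributed among the pairs $(p,q)$ with
$\gcd(p,q,D)=1$ [{\bf JL}].
\item Let $X_k$ be an event determined by $a_1,\ldots,a_{k+1}$. Almost
surely, if the sum of the conditional probabilities of $X_k$ given
$a_1,\ldots,a_k$ diverges, then infinitely many $X_k$ occur. This is
L\'evy's form of the Borel-Cantelli lemma [{\bf W}, \S12.15].
\end{enumerate}
Fix $h$ with $2h\notin\Z$, and call $k$ {\it good\/} if $h$ is
$\delta$-good at $k$.

\begin{lemma}
\label{many}
For each $\varepsilon>0$ there are $\delta>0$ and an integer $L\ge4$
such that, for all large $N$, the following event $Z_N$ has probability
at least $1-\varepsilon$: at least $2N/L$ of the indices $k\le N$ are
good, and $S_N\le2N\log N$.
\end{lemma}

\startproof
Fact 2 takes care of the bound on $S_N$.

Suppose that $h$ is rational, with denominator $D\ge3$. Take
$\delta=1/(2D)$. If $(p_k,q_k)\equiv(0,1)$ mod $D$, then the three
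quantities in the definition of goodness are $\|h\|$, $\|h\|$ and
$\|2h\|$. So $k$ is good. By Fact 4, such indices almost surely have a
positive density which depends only on $D$.

Suppose that $h$ is irrational. By Weyl's theorem, each of the conditions
$\|(q\pm p)h\|<2\delta$ holds for $(4\delta+o(1))q$ values of
$p\in[0,q]$. The condition $\|2qh\|<2\delta$ holds for a set of $q$ of
density $4\delta$. A given fraction $p/q$ is a convergent with
probability at most $2/q^2$. So the expected number of indices which
are not good and have $q_k\le4^N$ is at most
$$(24\delta+o(1))\log 4^N\le34\,\delta N.$$
By Markov's inequality and Fact 3, at least half of the indices
$k\le N$ are good, with probability at least $1-68\delta-o(1)$.
Take $\delta$ small and $L=4$.
\endproof

Fix $\varepsilon$, $\delta$ and $L$ as in Lemma \ref{many}, and let
$U$ be the sum of $1/S_k$ over the good indices. On the event
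$Z_{L^j}$, the range $L^{j-1}<k\le L^j$ contains at least $L^{j-1}$
good indices. They contribute at least $1/(2jL\log L)$ to $U$.

Suppose that $U$ is finite with probability greater than $\varepsilon$.
Then $U$ is bounded on some event $Z$ of probability
$\varepsilon'>\varepsilon$. But
$$\int_Z U\ \ge\ \sum_{j\ {\rm large}}
\frac{\varepsilon'-\varepsilon}{2jL\log L}=\infty,$$
a contradiction. So $U=\infty$ with probability at least
$1-\varepsilon$.

Whether $k$ is good depends only on $a_1,\ldots,a_k$. By Facts 1 and 5,
the following holds almost surely on the event $U=\infty$: for every
integer $T\ge1$ there are infinitely many good $k$ with
$a_{k+1}\ge TS_k$. Since $\varepsilon$ is arbitrary, the Selection
Lemma follows.

\section{The Non-Periodic Orbits}

The following result holds at every irrational parameter. When $A$ is
typical, it combines with the Stability Theorem to describe almost
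every orbit which stays away from the kite.

\begin{theorem}[Rotation]
Let $A$ be irrational. There is a disk such that the following holds for
every $y$. There are countably many measurable subsets of $L_y$, on each
of which the first return map of $\psi$ is measurably conjugate to the
circle rotation by $\mu$. With respect to length, almost every point of
$L_y$ whose orbit is bounded, non-periodic and disjoint from the disk
has an iterate in one of these sets.
\end{theorem}

\startproof
Fix $h$, and fix $R_*$ so large that the Return Lemma applies to all
paths in $\{R\ge R_*\}$. If the disk is large enough, each orbit in
question is tracked by an infinite path in one of the bands
$R_*\le R\le N$, with $N$ an integer. Fix such a band, and call its
infinite paths {\it long}. The phase lives on the circle $\R/\rho\Z$.
The map $w\mapsto w+1$ is an ergodic rotation of this circle, with
rotation number $1/\rho\equiv\mu$ mod $1$. It translates the paths by
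$-1$ in the $B$ direction.

We claim that for almost every $w$ all long paths are transverse.
If a long path is not transverse, then $B$ has a minimum or a maximum
on it. Suppose that for a positive measure set of phases some long path
has its minimum in $[0,1)$. By ergodicity, for almost every phase there
are long paths whose minima tend to $-\infty$. All of them reach the
segment $\{B=0\}$ of the band, but only finitely many paths can meet
this segment. This contradiction, together with its translates and the
same argument for maxima, proves the claim.

So, for almost every $w$, there are finitely many long paths, and they
are ordered from one side of the band to the other. By ergodicity, their
number and their directions do not depend on $w$. Consider the $j$th
one, and suppose that it runs toward $B=+\infty$. The other case is
symmetric.

Let $\zeta(w)$ be the point carried by its first black vertex with
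$n+m\ge0$. This vertex has $n+m\in\{0,1\}$. By (a), the map $\zeta$ is
injective on the circle and preserves length up to a constant factor.
By (b), for $i\in\Z$ the point $\zeta(w+i)$ is carried by the first
black vertex of the same path with $n+m\ge2i$. These vertices are
distinct and occur in order. No other point $\zeta(w')$ lies on this
orbit, because it does not belong to the set (\ref{coset}). Hence the
first return map to the image of $\zeta$ is
$\zeta(w)\mapsto\zeta(w+1)$. These images, for all $N$ and $j$, are the
required sets.
\endproof

\section{References}

\noindent
[{\bf D}] R. Douady, {\it Th\`ese de 3\`eme cycle}, Universit\'e
Paris 7, 1982.

\smallskip\noindent
[{\bf DF}] D. Dolgopyat and B. Fayad, {\it Unbounded orbits for
semicircular outer billiard}, Ann. Henri Poincar\'e {\bf 10} (2009).

\smallskip\noindent
[{\bf G}] D. Genin, {\it Research announcement: boundedness of orbits
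for trapezoidal outer billiards}, Electron. Res. Announc. Math. Sci.
{\bf 15} (2008) 71--78.

\smallskip\noindent
[{\bf GS}] E. Gutkin and N. Sim\'anyi, {\it Dual polygonal billiards
and necklace dynamics}, Comm. Math. Phys. {\bf 143} (1992) 431--449.

\smallskip\noindent
[{\bf H}] W. P. Hooper, {\it Renormalization of polygon exchange maps
arising from corner percolation}, Invent. Math. {\bf 191} (2013) 255--320.

\smallskip\noindent
[{\bf JL}] H. Jager and P. Liardet, {\it Distributions arithm\'etiques
des d\'enominateurs de convergents de fractions continues},
Indag. Math. {\bf 50} (1988) 181--197.

\smallskip\noindent
[{\bf Ke}] R. Kenyon, {\it Conformal invariance of loops in the
double-dimer model}, Comm. Math. Phys. {\bf 326} (2014).

\smallskip\noindent
[{\bf Kh}] A. Khintchine, {\it Metrische Kettenbruchprobleme},
Compositio Math. {\bf 1} (1935).

\smallskip\noindent
[{\bf Ko}] R. Ko{\l}odziej, {\it The antibilliard outside a polygon},
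Bull. Polish Acad. Sci. Math. {\bf 37} (1989) 163--168.

\smallskip\noindent
[{\bf L}] P. L\'evy, {\it Sur le d\'eveloppement en fraction continue
d'un nombre choisi au hasard}, Compositio Math. {\bf 3} (1936).

\smallskip\noindent
[{\bf M}] J. Moser, {\it Is the solar system stable?},
Math. Intelligencer {\bf 1} (1978) 65--71.

\smallskip\noindent
[{\bf P}] G. Pete, {\it Corner percolation on $\Z^2$ and the square
root of 17}, Ann. Probab. {\bf 36} (2008).

\smallskip\noindent
[{\bf S0}] R. E. Schwartz, {\it Outer Billiards on Kites},
Annals of Math. Studies {\bf 171} (2009).

\smallskip\noindent
[{\bf S1}] R. E. Schwartz, {\it Outer billiards on the Penrose kite:
compactification and renormalization}, arXiv:1102.4635.

\smallskip\noindent
[{\bf S2}] R. E. Schwartz, {\it Outer billiards and the pinwheel map},
arXiv:1004.3025.

\smallskip\noindent
[{\bf S3}] R. E. Schwartz, {\it Introducing the plaid model},
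arXiv:1506.01202.

\smallskip\noindent
[{\bf S4}] R. E. Schwartz, {\it The plaid model and outer billiards on
kites}, arXiv:1511.09091.

\smallskip\noindent
[{\bf So}] A. Sorrentino, {\it Unbounded orbits in $C^1$-generic
centrally symmetric strictly convex outer billiards}, arXiv:2610.06418.

\smallskip\noindent
[{\bf T}] W. P. Thurston, {\it Conway's tiling groups},
Amer. Math. Monthly {\bf 97} (1990).

\smallskip\noindent
[{\bf VS}] F. Vivaldi and A. Shaidenko, {\it Global stability of a
class of discontinuous dual billiards}, Comm. Math. Phys. {\bf 110}
(1987) 625--640.

\smallskip\noindent
[{\bf W}] D. Williams, {\it Probability with Martingales},
Cambridge University Press (1991).

\end{document}
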